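# On the Dijkgraaf-Vafa Conjecture for Arbitrary Simple Gauge Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dijkgraaf-Vafa conjecture computes the glueball superpotential from a matrix model when the gauge group allows a double line notation. For exceptional groups the known general method stops at order $S^r$, with $r$ the rank, although every power below the dual Coxeter number $h$ is unambiguous. We determine all these powers, for every simple gauge group. For a massive adjoint field with an arbitrary invariant superpotential, multi-traces included, the result has a closed form. It is the Legendre transform of the tree-level superpotential along the line on which all flat invariants except the quadratic one vanish. We find this line explicitly for all five exceptional groups. With massive hypermultiplets or a broken gauge group the sum of diagrams reduces to a finite system of equations. As an application we compute the four-loop superpotential of the $\mathcal N=1^*$ theories of type $E$, which rules out a proposed all-order formula. The proof is diagrammatic and uses a non-abelian background.

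# Introduction

When the massive matter of an $\mathcal N=1$ gauge theory is integrated out, it leaves a superpotential $W_{\rm pert}(S)$ for the glueball superfield. R. Dijkgraaf and C. Vafa conjectured that this is computed by a matrix model [2]. For unitary groups the conjecture was proven using diagrams in [3], using generalised Konishi anomalies in [4], and, in the confining vacua, using Seiberg-Witten theory in [5]. Orthogonal and symplectic groups followed in [6]. The thesis [1] gives the diagrammatic proof in detail for theories with a double line notation. For other theories it shows only the localisation to zero modes, and only in an abelian background.

That last argument is due to Aganagic, Intriligator, Vafa and Warner [7], whose paper is the closest to ours. They obtain a formula for each diagram with at most $r$ loops, for any group. Since $S^{r+1}$ vanishes in an abelian background, they leave the powers $S^L$ with $r<L<h$ open. For $E_8$ this is the range $9\le L\le29$. These powers are now known to be non-zero in the chiral ring of every simple group [10], and their invisibility on the Cartan subalgebra has recently been studied in [11]. Particular $G_2$ models were treated in [8], but we know of no general calculation beyond the rank. For the simply-laced $\mathcal N=1^*$ theories an all-order formula was conjectured in [7] on the basis of three loops. A fourth-order discrepancy with the proposed Calogero-Moser superpotential was then noticed in [9].

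Our aim is to reach all the unambiguous powers and to sum the diagrams. The main observation is that the loop equations close on a special set of Casimir invariants. For simply-laced groups these are the flat coordinates of K. Saito [12]. Flat coordinates have been used in Seiberg-Witten theory [17] and, lifted to the Lie algebra, for Argyres-Douglas theories [18]. Here they take over the role of the double line notation.

In chapter 1 we state the results, and in chapter 2 we use them to obtain explicit superpotentials. Chapter 3 contains the proof. The flat invariants are constructed in appendix A, and the point which enters the closed formula is calculated in appendix B.

# 1 The Glueball Superpotential for a Simple Gauge Group

## 1.1 The Chiral Ring and the Feynman Rules

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ with Cartan subalgebra $\mathfrak h$. We normalise the invariant form so that long roots have $(\alpha,\alpha)=2$, and we use it to identify $\mathfrak h$ with its dual. Then
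$$\sum_{\alpha>0}\alpha(x)\alpha(y)=h\,(x,y).$$

The gauge field strength $\mathcal W_\alpha$ is a constant Grassmann-odd background, which need not be abelian. As usual for F-terms [4], we work in the algebra $\mathcal A$ generated by its components modulo $\{\mathcal W_\alpha,\mathcal W_\beta\}=0$. We rescale $\mathcal W_\alpha$ to $w_\alpha$ so that, in any representation,
$$\Omega\equiv-\frac1{16\pi^2}\mathcal W^\alpha\mathcal W_\alpha=w_1w_2,\qquad S\equiv(w_1,w_2).\tag{1.1}$$
For $\mathrm{SU}(N)$ this is the glueball superfield of [1]. The following was conjectured in [4], and its proof was completed in the papers [10]:
$$\mathcal A^{\mathfrak g}=\mathbb C[S]/(S^h).\tag{1.2}$$

Let the chiral field $\Phi$ take values in a representation with a non-degenerate invariant symmetric form. By an *operator* we mean a gauge invariant element of $\mathcal A[\Phi]$. We take
$$W_{\rm tree}=\tfrac12m(\Phi,\Phi)+U,\qquad m\neq0,$$
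where $U$ is a sum of even operators of total degree at least three in $\Phi$ and $w_\alpha$.

Our starting point is the Feynman rules of [3], in the normalisation of [1, section 3.1]. The vertices are given by $U$, and the propagator and loop measure are
$$\int_0^\infty\! ds\;e^{-s(k^2+\mathcal W^\alpha\pi_\alpha-m)},\qquad\int\!\frac{d^4k}{(2\pi)^4}\,(-4)\!\int\! d^2\pi.\tag{1.3}$$
The $s$-integrals are done last and are continued from $\mathrm{Re}\,m<0$. Then $W_{\rm pert}$ is the sum of the connected vacuum diagrams with at least one vertex. The diagram without vertices is part of the Veneziano-Yankielowicz term. The expectation value $\langle O\rangle$ is the first-order change of $W_{\rm pert}$ when $O$ is added to $U$. By (1.2), all these quantities are polynomials in $S$ modulo $S^h$.

## 1.2 Flat Invariants

At a regular point $\phi\in\mathfrak h$ we define a product on $\mathfrak h$ by
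$$x*y=\frac1h\sum_{\alpha>0}\frac{\alpha(x)\alpha(y)}{\alpha(\phi)}\,\alpha.\tag{1.4}$$
Its unit is $\phi$, the form $(x*y,y')$ is totally symmetric, and the product is associative [21]. Let $d_i=e_i+1$ be the degrees of the basic invariants, with $2=d_1<d_2\le\dots\le d_r$.

**Flat invariants.** *There are homogeneous basic invariants $t_1=\frac12(\phi,\phi),t_2,\dots,t_r$ whose gradients $v_i=\nabla t_i$ satisfy*
$$\partial_xv_i=e_i\;x*v_i,\qquad x\in\mathfrak h.\tag{1.5}$$

For simply-laced $\mathfrak g$ this is known: (1.5) is Dubrovin's equation for twisted periods [13], and Saito's polynomials solve it [14]. With two root lengths, (1.4) weights the two classes of reflections differently, and the $t_i$ are not Saito's polynomials. Flat coordinates depending on such weights appear in [15]. We give a uniform construction in appendix A.

We will need the polynomials $g_{ij}(t)$ and $c_{ij}^k(t)$ defined by
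$$g_{ij}=(v_i,v_j),\qquad v_i*v_j=\sum_kc^k_{ij}v_k,\qquad c^k_{ij}=\frac{\partial_kg_{ij}}{e_i+e_j},\tag{1.6}$$
where $\partial_k=\partial/\partial t_k$. The last formula follows by taking the gradient of the first and using (1.5). Since $v_1=\phi$, we have $g_{i1}=d_it_i$ and $c^k_{i1}=\delta^k_i$.

We extend the $t_i$ to invariants on $\mathfrak g$. Finally, we choose $\phi_0\in\mathfrak h$ such that
$$t_1(\phi_0)=h,\qquad t_2(\phi_0)=\dots=t_r(\phi_0)=0.\tag{1.7}$$
This point is unique up to the Weyl group.

## 1.3 The Adjoint Case

**Theorem; Adjoint case.** *Let $\mathfrak g$ be any simple Lie algebra and let $\Phi$ be adjoint. Let $W_{\rm tree}=\frac12m(\Phi,\Phi)+U_0(\Phi)$, where $U_0$ is any invariant polynomial with terms of degree at least three. Put $W_0(z)=W_{\rm tree}(\sqrt z\,\phi_0)$, and let $z=S/m+O(S^2)$ be the power series which solves*
$$z\,W_0'(z)=hS.\tag{1.8}$$
*Then, modulo $S^h$,*
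$$W_{\rm pert}=W_0(z)-hS-hS\ln\frac{mz}S,\qquad\langle u(\Phi)\rangle=u(\sqrt z\,\phi_0)\tag{1.9}$$
*for every invariant polynomial $u$.*

For $\mathrm{SU}(N)$ with a single-trace superpotential this is the known solution [5], [1, section 2.8]. For a general group, all dependence on $\mathfrak g$ is contained in $h$ and $\phi_0$.

If we add the Veneziano-Yankielowicz term $hS(1-\ln(S/m\Lambda^2))$, we get $W_0(z)-hS\ln(z/\Lambda^2)$. Read as an exact function of $S$, this has critical values $W_0(z)$ with $z^h=\Lambda^{2h}$. These are linear in all the couplings, as the linearity principle [27] requires.

## 1.4 The General Case

We now allow the interaction
$$U=U_0(\Phi)+\mathrm{Hess}\,\mathcal F(\Phi)(w_1,w_2),\tag{1.10}$$
where $U_0$ and $\mathcal F$ are invariant power series starting in degree three. We will see that a hypermultiplet in any representation $R$, with superpotential $\tilde q(M+\Phi)q$, amounts to
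$$\mathcal F=\mathrm{Tr}_R\,f_M(\Phi),\qquad f_M''(x)=\ln(1+x/M),\quad f_M(x)=O(x^3).\tag{1.11}$$
Define the operators $\sigma_i=\mathrm{Hess}\,t_i(w_1,w_2)/e_i$, so that $\sigma_1=S$. Define also the function
$$W(t,\sigma)=mt_1+\eta\Big(U_0(t)+\sum_ke_k\sigma_k\,\partial_k\mathcal F(t)\Big),$$
where $\eta$ counts vertices and is set to $1$ at the end.

**Theorem; General case.** *The expectation values of $t_1,\dots,t_r,\sigma_2,\dots,\sigma_r$ are the unique solution, as power series in $\eta$ over $\mathbb C[S]/(S^h)$, of the $2r-1$ equations*
$$\sum_jg_{ij}\frac{\partial W}{\partial t_j}+\sum_{j,k}(e_k-e_i)\,c^k_{ij}\,\sigma_k\frac{\partial W}{\partial\sigma_j}=2h\,\sigma_i,\qquad i\ge1,\tag{1.12}$$
$$\sum_{j,k}(e_k-e_j)\,c^k_{ij}\,\sigma_k\frac{\partial W}{\partial t_j}=\sum_{j,k,l}e_l\,\partial_lc^k_{ij}\,\sigma_k\sigma_l\frac{\partial W}{\partial\sigma_j},\qquad i\ge2.\tag{1.13}$$
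*The superpotential $W_{\rm pert}$ vanishes at $\eta=0$, and $dW_{\rm pert}/d\eta$ equals $\partial W/\partial\eta$ evaluated on this solution.*

Section 3.5 extends this to vacua in which $\Phi$ breaks the gauge group.

# 2 Exact Superpotentials

## 2.1 The Point $\phi_0$

The following values are derived in appendix B.

**Simply-laced groups.** Let $b_i$ be the positive eigenvector of the Cartan matrix, normalised by $\sum_ib_i^2=2h$. Then
$$\phi_0\propto\sum_ib_i\alpha_i,\qquad(\phi_0,\phi_0)=2h,\tag{2.1}$$
and
$$\mathrm{Tr}_{\rm adj}\,\phi_0^{2n}=h\binom{2n}n\mu_n,\qquad\mu_n\equiv\sum_ib_i^{2n},\qquad1\le n<h.\tag{2.2}$$
The $b_i$ are the affine Toda masses. That is, the $b_i^2$ are the non-zero eigenvalues of the matrix $p_aC_{ab}$, where $C$ is the affine Cartan matrix and the $p_a$ are the Dynkin labels [23]. Thus $\mu_n$ is the trace of the $n$th power of this integer matrix.

**The group $G_2$.** Here $h=4$, and $\phi_0$ is fixed by
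$$(\phi_0,\phi_0)=8,\qquad\mathrm{Tr}_{\mathbf 7}\,\phi_0^6=\frac{2240}9.\tag{2.3}$$

**The group $F_4$.** Here $h=9$. Take orthonormal coordinates in which the long roots are $\pm x_i\pm x_j$, and let $\varepsilon_k$ be the elementary symmetric functions of $x_1^2,\dots,x_4^2$. A set of basic invariants is
$$I_2=\varepsilon_1,\qquad I_6=\varepsilon_1\varepsilon_2-6\varepsilon_3,\qquad I_8=\varepsilon_2^2-3\varepsilon_1\varepsilon_3+12\varepsilon_4,$$
$$I_{12}=\varepsilon_2^3-\tfrac92\varepsilon_1\varepsilon_2\varepsilon_3+\tfrac{27}2(\varepsilon_3^2+\varepsilon_1^2\varepsilon_4)-36\varepsilon_2\varepsilon_4.$$
At $\phi_0$ these take the values
$$I_2=18,\qquad I_6=\tfrac4{27}I_2^3,\qquad I_8=\tfrac1{81}I_2^4,\qquad I_{12}=\tfrac1{1458}I_2^6.\tag{2.4}$$

For the $B$ and $C$ series the matrix model already applies [6], and we do not list $\phi_0$.

## 2.2 Homogeneous Interaction

Let $U_0=\lambda u$ with $u$ homogeneous. If the degree is odd, then $u(\phi_0)=0$ and $W_{\rm pert}=0$. If the degree is $2n$, then $W_0=h(mz+\gamma z^n)$ with $\gamma=\lambda u(\phi_0)/h$. Equation (1.8) becomes $mz+n\gamma z^n=S$, and $\partial W_{\rm pert}/\partial\gamma=hz^n$. Lagrange inversion gives
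$$W_{\rm pert}=-\frac{hS}n\sum_{k\ge1}\frac1{k^2}\binom{nk}{k-1}\Big(-\frac{n\gamma S^{n-1}}{m^n}\Big)^k.\tag{2.5}$$

As an example, take $E_8$ with $u=\mathrm{Tr}_{\mathbf{248}}\Phi^8$. Then $\gamma=70\mu_4\lambda=12\,700\,800\,\lambda$, and (2.5) gives all nine unambiguous terms $S^4,S^7,\dots,S^{28}$. An abelian background sees the first two. For $u=\mathrm{Tr}_{\mathbf{248}}\Phi^{30}$ the series begins at $S^{15}$, and an abelian background sees nothing.

## 2.3 The $\mathcal N=1^*$ Theory

Let $\mathfrak g$ be $E_6$, $E_7$ or $E_8$, and take
$$W_{\rm tree}=\tfrac12(\Phi,\Phi)+(\tilde q,q)+(\tilde q,[\Phi,q]).$$
This is (1.11) with $R$ the adjoint representation and $m=M=1$.

Split $W=W_\parallel+W_\perp$, where every term of $W_\perp$ contains some $t_i$ or $\sigma_i$ with $i\ge2$. With $W_\parallel$ alone, (1.13) and (1.12) give $\sigma_i=t_i=0$ for $i\geq2$. Hence $W_\perp$ does not contribute at first order. Moreover, $\mathcal F$ is even and the only quartic invariant is $t_1^2$, so the terms of $W_\perp$ have degree at least six. By the counting rule (3.2) below, their second order starts at $S^5$.

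Putting $t_1=hz$ and using (2.2), we have
$$W_\parallel=hz-S\big(\tfrac12\mu_2z+\tfrac12\mu_3z^2+\tfrac56\mu_4z^3+\dots\big).$$
The remaining equation is (1.8) with $W_\parallel$ in place of $W_0$, and it is integrated by (1.9). With $a=\mu_2/2h$ we get
$$-W_{\rm pert}=ha\,S^2+\tfrac12(ha^2+\mu_3)S^3+\big(\tfrac13ha^3+a\mu_3+\tfrac56\mu_4\big)S^4+O(S^5).\tag{2.6}$$
The numbers are as follows, with $\Sigma_L=\sum_ap_a^L$.

| | $h$ | $\mu_2,\ \mu_3,\ \mu_4$ | Coefficients in (2.6) | $\Sigma_2,\ \Sigma_3,\ \Sigma_4$ |
|---|---|---|---|---|
| $E_6$ | 12 | 144, 1080, 9072 | 72, 756, 14904 | 24, 54, 132 |
| $E_7$ | 18 | 288, 2880, 32256 | 144, 2016, 52992 | 48, 144, 468 |
| $E_8$ | 30 | 720, 10800, 181440 | 360, 7560, 298080 | 120, 540, 2628 |

The conjecture of [7] replaces $NS^L$ in the $\mathrm{SU}(N)$ result by $\Sigma_LS^L$. It therefore requires the $L$th coefficient divided by $\Sigma_L$ to be independent of the group. At two and three loops we do find the constant ratios $3$ and $14$. At four loops the three ratios are different, so the conjecture fails inside the unambiguous range.

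As an independent check, consider the Calogero-Moser potential [24, 9]. To this order it is $H=\sum_\beta\sum_{n\ge1}n\,y^{n\beta}$, summed over the positive real affine roots. We take its Legendre transform with respect to the $\ln y_a$ at $S_a=p_aS$. Let $H_k$ be the part of degree $k$, let $\theta_a=y_a\partial/\partial y_a$, and let $X=2\sum p_a^2p_b^2$, summed over the links of the affine diagram. At $y=p$ we have $\theta_aH_2=6p_a^2$, and the quartic coefficient is
$$H_4-6\sum_ap_a\theta_aH_3+18\sum_{a,b}p_ap_b\theta_a\theta_bH_2-36\Sigma_4$$
$$=(2\Sigma_4+\tfrac52X)-6(9\Sigma_4+\tfrac32X)+18(10\Sigma_4+X)-36\Sigma_4=92\Sigma_4+\tfrac{23}2X.$$
With $X=240,\ 864,\ 4896$ this reproduces the three four-loop coefficients in the table. The discrepancy noticed in [9] is thus decided in favour of the Calogero-Moser potential.

# 3 Diagrammatic Proof

We first reduce each diagram to zero dimensions and derive the loop equations. This holds for any massive representation. We then show that for the adjoint field the equations close on $t_i$ and $\sigma_i$.

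## 3.1 Localisation in a Non-Abelian Background

**Lemma 1.** *Choose any spanning tree in a connected diagram. The contribution to $W_{\rm pert}$ is minus the tensor contraction with $-U$ at the vertices, $1/m$ on the edges of the tree, and $\Omega/m$ on the other edges.*

*Proof.* Orient the $E$ edges, and let $\mathcal W_{e\alpha}$ denote an insertion of $\mathcal W_\alpha$ in the edge $e$. Insertions in different edges anticommute because they are Grassmann-odd. Insertions in the same edge anticommute by the relations in $\mathcal A$. The contraction of the gauge indices is therefore a linear map from the exterior algebra on the $\mathcal W_{e\alpha}$ to $\mathcal A$.

Now apply to a vertex the infinitesimal gauge transformation with parameter $\chi\mathcal W_\alpha$, where $\chi$ is an odd constant. The vertex is invariant. So are its coefficients in $\mathcal A$, since $\{\mathcal W_\alpha,\mathcal W_\beta\}=0$. Hence the signed sum of the $\mathcal W_{e\alpha}$ at the vertex is zero. This remains true in the presence of other insertions, since we can anticommute the sum until it stands next to the vertex.

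The insertions are thus conserved like momenta. Label the $L$ edges outside the tree by $a$. Then
$$k_e=\sum_aL_{ea}k_a,\qquad\pi_e=\sum_aL_{ea}\pi_a,\qquad\mathcal W_e=\sum_aL_{ea}\mathcal W_a,$$
with the same matrix $L_{ea}$.

The cancellation of [3, 7] now goes through. Put $M_{ab}=\sum_es_eL_{ea}L_{eb}$. The bosonic integrals give $(4\pi)^{-2L}(\det M)^{-2}$, and the fermionic integrals give $(\det M)^2\prod_a\mathcal W_a^\alpha\mathcal W_{a\alpha}$. Their product is
$$(-1)^L\prod_{a=1}^Lw_{a1}w_{a2}.\tag{3.1}$$
The Schwinger integrals give $(-m)^{-E}$. Since the number of vertices is $E-L+1$, the signs are as stated. ∎

A diagram whose vertices have total degrees $n_v$ in $\Phi$ and $w_\alpha$ is therefore of order $S^n$, where
$$n=1+\sum_v\big(\tfrac12n_v-1\big).\tag{3.2}$$
In particular, only finitely many diagrams contribute.

## 3.2 Loop Equations

We call an operator *null* if it lies in the ideal generated by the components of $w_\alpha\Phi$. The next three statements are the familiar chiral ring identities of [4]. We derive them from the diagrams, multiplying odd operators by odd constants where necessary.

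**Lemma 2.**

*(a) A diagram with a null vertex vanishes.*

*(b) $\langle O_1O_2\rangle=\langle O_1\rangle\langle O_2\rangle$.*

*(c) For an even, gauge covariant, polynomial vector field $f(\Phi,w)$,*
$$\big\langle(f,\nabla W_{\rm tree})\big\rangle=\Big\langle\mathrm{tr}\Big(\Omega\,\frac{\partial f}{\partial\Phi}\Big)\Big\rangle.\tag{3.3}$$

*Proof.* (a) By averaging over the compact gauge group, a null operator is a sum of terms $(Y,w_\alpha\Phi)$ with $Y$ covariant. Such a term is the invariant vertex $(Y,\Phi)$ with one extra insertion $w_{e\alpha}$. That insertion is a combination of the $w_{a\alpha}$, so it annihilates (3.1).

(b) Split the vertex $O_1O_2$ into two vertices. The insertions are conserved at each of them. If the split diagram is still connected, it has $L-1$ loops. Then only $L-1$ of the $w_{e1}$ are independent, and (3.1) vanishes. The remaining diagrams are pairs of diagrams for $\langle O_1\rangle$ and $\langle O_2\rangle$, and their amplitudes multiply by Lemma 1.

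(c) In $\langle m(f,\Phi)\rangle$, follow the edge which starts at the displayed $\Phi$. If it returns to $f$, it lies outside every spanning tree, and these diagrams give the right hand side. If it ends on an interaction vertex, choose a tree containing it and contract the edge. These diagrams give $-\langle(f,\nabla U)\rangle$. ∎

## 3.3 Closing the Equations

From now on $\Phi$ is adjoint, and $\approx$ means equality modulo null operators. Restriction to $\mathfrak h$ loses information in general, as $S^{r+1}$ shows. However, we will need it only for operators bilinear in $w$, and for those nothing is lost.

**Lemma 3.** *Let $B(\phi;x,y)$ be an invariant polynomial on $\mathfrak g^3$ which is bilinear in $x,y$ and vanishes on $\mathfrak h^3$. Then $B(\Phi;w_1,w_2)\approx0$.*

*Proof.* We use a theorem of Dixmier [19]: a polynomial vector field on a semisimple Lie algebra which annihilates all invariant polynomials has the form $[\phi,Y(\phi)]$ with $Y$ polynomial.

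Write $B=(T(\phi)x,y)$. For regular $\phi\in\mathfrak h$, the map $T(\phi)$ commutes with the maximal torus, so it preserves $\mathfrak h$ and $\mathfrak h^\perp$. It vanishes on $\mathfrak h$ by assumption. Thus $T(\phi)x$ is orthogonal to the gradient of every invariant. By covariance and density this holds for all $\phi\in\mathfrak g$.

Dixmier's theorem now gives $T(\phi)x=[\phi,Y_x(\phi)]$, and we may take $Y_x$ linear in $x$. Hence $B=-(Y_x,[\phi,y])$, which is null for $y=w_2$. ∎

Introduce the anticommuting derivations $Q_\alpha=w_\alpha^a\,\partial/\partial\Phi^a$. They commute with $\nabla$. They also preserve null operators, because $Q_\alpha[w_\beta,\Phi]$ is proportional to $\{w_\alpha,w_\beta\}$. We set $\psi_{i\alpha}=Q_\alpha t_i$ and note that
$$Q_1Q_2t_i=e_i\sigma_i,\qquad Q_\alpha\sigma_i=0.$$

**Lemma 4.** *With dots denoting multiples of the operators $\psi_{i\alpha}$,*
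$$\mathrm{tr}(\Omega\,\mathrm{Hess}\,t_i)\approx2h\,\sigma_i,\qquad\mathrm{tr}(\Omega\,\mathrm{Hess}\,\sigma_i)\approx0,\tag{3.4}$$
$$(\nabla t_i,\nabla\sigma_j)\approx\sum_k(e_k-e_i)c^k_{ij}\sigma_k+\sum_{k,l}\partial_lc^k_{ij}\,\psi_{l1}\psi_{k2},\tag{3.5}$$
$$(\nabla\sigma_i,\nabla\sigma_j)\approx-\sum_{k,l}e_l\,\partial_lc^k_{ij}\,\sigma_k\sigma_l+\dots\tag{3.6}$$

*Proof.* By Lemma 3, the first identity in (3.4) and the identity (3.5) may be checked with $\Phi,w_1,w_2$ replaced by $\phi,x,y\in\mathfrak h$. There (1.5) says that $\sigma_i=(x*y,v_i)$.

Differentiating the covariance of $v_i$ shows that $\mathrm{Hess}\,t_i$ acts on the root space $\mathfrak g_\alpha$ as multiplication by $\alpha(v_i)/\alpha(\phi)$. Hence
$$\mathrm{tr}(\mathrm{ad}\,x\;\mathrm{ad}\,y\;\mathrm{Hess}\,t_i)=2\sum_{\alpha>0}\frac{\alpha(x)\alpha(y)\alpha(v_i)}{\alpha(\phi)}=2h\,(x*y,v_i).$$
This is the first identity in (3.4). Applying $Q_1Q_2$ gives the second.

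Next, (1.5) and (1.6) give
$$\mathrm{Hess}\,t_j(v_i,y)=e_j\sum_kc_{ij}^k\,\partial_yt_k.$$
We differentiate this along $x$. The derivative of the Hessian gives $e_j(\nabla t_i,\nabla\sigma_j)$. The derivative of $v_i$ gives, by associativity,
$$e_ie_j\,(x*v_i*y,v_j)=e_ie_j\sum_kc^k_{ij}\sigma_k.$$
The right hand side gives $e_j\sum_ke_kc^k_{ij}\sigma_k+e_j\sum_{k,l}\partial_lc^k_{ij}\,\partial_xt_l\,\partial_yt_k$. This proves (3.5).

Finally, apply $Q_1Q_2$ to (3.5). The left hand side becomes $e_i(\nabla\sigma_i,\nabla\sigma_j)$. Since $Q_1Q_2(\psi_{l1}\psi_{k2})=-e_ke_l\sigma_k\sigma_l$, the right hand side becomes
$$\sum_{k,l}\partial_lc_{ij}^k\,\big[(e_k-e_i)e_l-e_ke_l\big]\,\sigma_k\sigma_l+\dots,$$
which gives (3.6). ∎

*Proof of the general case.* By (1.2) there are no odd invariants in $\mathcal A$, so $\langle\psi_{i\alpha}\rangle=0$. By Lemma 2(b), every multiple of a $\psi_{i\alpha}$ then has zero expectation value.

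The chain rule applied to (1.10) gives
$$W_{\rm tree}=W(t,\sigma)+\eta\sum_{k,l}\partial_k\partial_l\mathcal F\;\psi_{k1}\psi_{l2}.$$
After one differentiation the last term is still a multiple of the $\psi$'s, so it drops out of (3.3).

Now take $f=\nabla t_i$ and $f=\nabla\sigma_i$ in (3.3). Using Lemma 4 and Lemma 2(a,b), we obtain (1.12) and (1.13) respectively.

At $\eta=0$ these equations read
$$m\,d_it_i=2h\sigma_i\quad(i\ge1),\qquad m(e_i-1)\sigma_i=0\quad(i\ge2).\tag{3.7}$$
This linear system is invertible, because $e_i>1$ for $i\ge2$. Each order in $\eta$ is therefore fixed by the lower orders. The last claim of the theorem is $dW_{\rm pert}/d\eta=\langle U\rangle$. ∎

## 3.4 The Adjoint Case

We now solve the equations for $\mathcal F=0$. Let $\ell$ be the line $t_2=\dots=t_r=0$. By (3.7), the free theory lies on $\ell$, with $t_1=hS/m$ and $\sigma_i=0$ for $i\ge2$. We first show that at this point
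$$(e_i-e_j)\,g_{ij}=0\pmod{S^h}.\tag{3.8}$$

For $i=1$ this is clear, since $g_{1j}=d_jt_j$, and likewise for $j=1$. For $i,j\ge2$, take $U_0=\lambda_jt_j$ and let a dot denote $\partial/\partial\lambda_j$ at $\lambda_j=0$. Equations (1.13) and (1.12) give
$$m(e_i-1)\dot\sigma_i=(e_j-1)\,c^1_{ij}S,\qquad m\,d_i\dot t_i+g_{ij}=2h\dot\sigma_i.$$
On $\ell$ we have $g_{ij}=(v_i*v_j,\phi)=2t_1c^1_{ij}$, which equals $2hS\,c^1_{ij}/m$ at our point. Therefore
$$m\,\dot t_i=\frac{e_j-e_i}{e_i^2-1}\,g_{ij}.$$
But $\dot t_i=\partial^2W_{\rm pert}/\partial\lambda_i\partial\lambda_j$ is symmetric in $i$ and $j$. Thus
$$(e_j-e_i)\Big(\frac1{e_i^2-1}+\frac1{e_j^2-1}\Big)g_{ij}=0,$$
which proves (3.8).

Now let $U_0$ be arbitrary, and write $W_j=\partial W/\partial t_j$. We try the point of $\ell$ with $t_1=hz$, and we define $\sigma_k$ for $k\ge2$ by
$$2h\sigma_k=\sum_lg_{kl}W_l.$$
For $k=1$ the same formula is (1.8). So (1.12) holds.

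On $\ell$ each $g_{kl}$ is a monomial in $t_1$, and $z$ is a multiple of $S$. Hence (3.8) also holds at the new point. Then $2h$ times the left hand side of (1.13) is
$$\sum_{j,k,l}(e_k-e_j)\,c^k_{ij}\,g_{kl}\,W_jW_l=\sum_{j,l}(e_l-e_j)\,(v_i*v_j,v_l)\,W_jW_l.$$
This vanishes, since the summand is antisymmetric in $j$ and $l$. The right hand side of (1.13) is zero because $\mathcal F=0$.

By uniqueness we have found the expectation values, and Lemma 2(b) gives $\langle u\rangle=u(\sqrt z\,\phi_0)$. The expression for $W_{\rm pert}$ in (1.9) is stationary in $z$ by (1.8). Its derivative with respect to $\eta$ is therefore $U_0(\sqrt z\,\phi_0)=\langle U_0\rangle$, and it vanishes at $\eta=0$. This proves the adjoint case. ∎

## 3.5 Hypermultiplets and Broken Gauge Group

**Hypermultiplets.** The $q\tilde q$ propagators form disjoint closed loops. Choose the spanning tree to contain all but one edge of each such loop. By Lemma 1, the loops then act as vertices $\mathrm{Tr}_R\big(\Omega\ln(1+\Phi/M)\big)$ for the adjoint field. On $\mathfrak h$ this is a sum over the weights $\omega$ of $R$,
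$$\sum_\omega\omega(x)\,\omega(y)\ln\big(1+\omega(\phi)/M\big),$$
which is the Hessian of the function $\mathcal F$ in (1.11). By Lemma 3 and Lemma 2(a), the vertex may be replaced by $\mathrm{Hess}\,\mathcal F(w_1,w_2)$, as claimed.

**Broken gauge group.** Let $\Phi_*\in\mathfrak h$ be a critical point of $W_{\rm tree}$. Its centraliser is $\mathfrak l=\mathfrak z\oplus\bigoplus_a\mathfrak l_a$, with $\mathfrak z$ abelian and the $\mathfrak l_a$ simple. We assume that the Hessian of $W_{\rm tree}$ on $\mathfrak l$ is non-degenerate and that the hypermultiplets remain massive. We take the background in $\bigoplus_a\mathfrak l_a$.

We use the gauge fixing of [20]. The fluctuation $\Phi$ then lies in $\mathfrak l$, and there are ghosts in $\mathfrak g/\mathfrak l$ with superpotential $(B,[\Phi_*+\Phi,C])$. These are hypermultiplets of the opposite statistics, so
$$\mathcal F=\sum_\omega f_{M+\omega(\Phi_*)}\big(\omega(\phi)\big)-\sum_{\alpha(\Phi_*)\ne0}f_{\alpha(\Phi_*)}\big(\alpha(\phi)\big).$$
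Lemma 3 applies with the coordinates on $\mathfrak z$ as parameters, and Lemma 4 applies to each simple factor. We therefore get (1.12) and (1.13) for each $\mathfrak l_a$, with its own flat invariants, $h_a$ and $S_a$. Constant vector fields along $\mathfrak z$ in (3.3) add the condition that $W$ is stationary along $\mathfrak z$. At $\eta=0$ the system is again linear and invertible, so it determines $W_{\rm pert}$ modulo the $S_a^{h_a}$.

# Conclusions

We have summed the diagrams for the glueball superpotential through order $S^{h-1}$ for every simple gauge group. For a massive adjoint field the answer is (1.9). With massive hypermultiplets or a broken gauge group it is determined by (1.12) and (1.13), whose coefficients come from the metric $g_{ij}$ in the flat invariants. The range beyond the rank is accessible because the loop equations only need identities bilinear in the field strength, and these can be checked on the Cartan subalgebra.

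As in [1], the Veneziano-Yankielowicz term is an input, and the terms of order $S^h$ and higher depend on a choice of completion [7]. We have not treated the abelian gauge couplings or vacua in which the hypermultiplets have expectation values. For other kinds of matter the localisation and the loop equations still hold, but we have not shown that the equations close.

# Appendix A: Existence of Flat Invariants

The argument follows the approach to flat structures in [16]. The invariant $t_1$ always satisfies (1.5), so we may assume $r\ge2$.

**Associativity.** The commutator $[x*,y*]$ is a sum over pairs of roots, which we group according to the plane they span. A plane whose only positive roots are two orthogonal ones contributes nothing. In any other plane, $\sum\alpha\otimes\alpha$ is a scalar. The corresponding part of $*$ is then a two-dimensional commutative algebra with a unit, and hence associative. So $[x*,y*]=0$. Since also $\partial_x(y*)=\partial_y(x*)$, the connection
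$$\nabla^\nu_x=\partial_x-\nu\,x*$$
is flat for every $\nu$.

**Three matrices.** Let $P_1=t_1,P_2,\dots,P_r$ be any homogeneous basic invariants. Put $u_i=\nabla P_i$ and $R'=\mathbb C[P_1,\dots,P_{r-1}]$. We use the following standard facts [22, 25].

- The $u_i$ are a basis, over the invariants, of the Weyl-covariant polynomial vector fields. They are linearly independent at regular points.
- $d_r>d_{r-1}$ and $2\sum_ie_i=rd_r$.
- There is a regular vector $\zeta$, an eigenvector of a Coxeter element, at which $P_r$ is the only non-zero $P_i$.

Let $D$ be the rational vector field $\partial/\partial P_r$, and define
$$G_{ij}=(u_i,u_j),\qquad A_{ij}=(u_i*u_j,D),\qquad B_{ij}=(\partial_{u_i}u_j,D).$$
Both $u_i*u_j$ and $\partial_{u_i}u_j$ are covariant and polynomial, the first because $\alpha(\phi)$ divides $\alpha(u_i)$. So $A_{ij}$ and $B_{ij}$ are invariant polynomials. Their degree is $e_i+e_j-d_r<d_r$, so they lie in $R'$. Similarly $G=P_rG'+G''$, with $G'$ and $G''$ matrices over $R'$.

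At $\zeta$, Euler's identity gives $D=\zeta/(d_rP_r)$, which is a multiple of the unit of $*$. Since $G''(\zeta)=0$, we get
$$A_{ij}(\zeta)=G'_{ij}(\zeta)/d_r,\qquad B_{ij}(\zeta)=e_jA_{ij}(\zeta),$$
and $A(\zeta)$ is invertible. As $\det A$ has degree zero, $A$ is invertible over $R'$.

Put $N=A^{-1}B$ and $K=A^{-1}G'$. Their $(k,j)$ entries have degree $e_j-e_k$. The entries of degree zero are constants, which we can read off at $\zeta$. Hence $N$ and $K$ are triangular, with diagonal entries $e_j$ and $d_r$ respectively, and they have off-diagonal entries only where $e_k<e_j$.

**Construction.** For $v=\sum_kf_ku_k$ with invariant coefficients $f_k$, the symmetry of the Hessians and of $*$ gives
$$(\nabla_D^\nu v,u_i)=\big(G\,Df+A(N-\nu)f\big)_i.\tag{A.1}$$
By triangularity there is a homogeneous field
$$v_j=u_j+\sum_{e_k<e_j}f_ku_k,\qquad f_k\in R',$$
whose coefficient vector is an eigenvector of $N$ with eigenvalue $e_j$. By (A.1), $\nabla^{e_j}_Dv_j=0$.

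For $k<r$, let $v=\nabla^{e_j}_{\partial/\partial P_k}v_j$. This field has degree $e_j-d_k$, and flatness gives $\nabla_D^{e_j}v=0$. Its coefficients are polynomials divided by $\det G$. The leading coefficient of $\det G$ in $P_r$ is a non-zero constant, so we can expand them in descending powers of $P_r$ over $R'$.

Suppose $v\neq0$, and let $\hat fP_r^n$ be the leading term. Then (A.1) gives
$$(nK+N-e_j)\hat f=0.$$
Among the non-zero components $\hat f_l$, take one with $e_l$ maximal. Triangularity gives $nd_r+e_l=e_j$. The degree of the polynomial $\hat f_l$ is then $e_j-d_k-e_l-nd_r=-d_k$, which is impossible. So $v=0$, and $v_j$ satisfies (1.5).

Finally, $(\partial_xv_j,y)=e_j(x*y,v_j)$ is symmetric in $x$ and $y$. Hence $v_j$ is the gradient of $t_j=(\phi,v_j)/d_j$. This is $P_j$ plus a polynomial in invariants of lower degree, so the $t_j$ are basic invariants. ∎

# Appendix B: Calculation of $\phi_0$

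Let $\Pi\subset\mathfrak h$ be a plane with polar coordinates $(\rho,\theta)$ and Laplacian $\Delta$, and let $\bar\alpha$ be the projection of $\alpha$ to $\Pi$. For a flat invariant $t$ of degree $d=e+1$, the trace of (1.5) over $\Pi$ is
$$\Delta t=\frac eh\sum_{\alpha>0}(\bar\alpha,\bar\alpha)\,\frac{\partial_\alpha t}{\alpha(\phi)},\qquad\phi\in\Pi.\tag{B.1}$$
We will choose planes on which the right hand side involves only $t|_\Pi$.

## B.1 Simply-Laced Groups

The relation between the line $\ell$ and the Coxeter plane is familiar from Landau-Ginzburg models [26]. We give a direct derivation. The case $r=1$ is immediate, so let $r\ge2$.

Split the simple roots into two sets $J_\pm$ of mutually orthogonal roots. Let $c_\pm$ be the product of the reflections in $J_\pm$, and put $\beta_\pm=\sum_{i\in J_\pm}b_i\alpha_i$. Let $\Pi$ be the span of $\beta_+$ and $\beta_-$. We use Steinberg's description of this plane [22].

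- The $c_\pm$ act on $\Pi$ as the reflections in $\beta_\pm$, and they generate a dihedral group with $h$ mirrors.
- Each root is orthogonal to exactly one mirror. Up to sign, the roots orthogonal to the mirror of $c_\pm$ are those in $J_\pm$.
- The roots form $r$ orbits of length $h$ under $c_+c_-$, represented by $J_+$ and $-J_-$.

Let $n\in\Pi$ be the unit normal of a mirror, and let $c$ be the corresponding conjugate of $c_\pm$. The positive roots belonging to this mirror satisfy $\bar\alpha=\alpha(n)n$ and $\sum\alpha(n)\alpha=(1-c)n=2n$. They therefore contribute $2\partial_nt/(n,\phi)$ to the sum in (B.1). Measuring $\theta$ from a mirror, we get
$$\Delta t=\frac{2e}h\,\nabla\ln(\rho^h\sin h\theta)\cdot\nabla t.$$

By dihedral invariance, $t|_\Pi=\kappa\rho^d+\kappa'\rho^h\cos h\theta$, with $\kappa'=0$ unless $d=h$. The second term drops out of both sides. The first gives $d^2\kappa=2(d-1)d\,\kappa$, so $\kappa=0$ when $d>2$. Thus $t_2,\dots,t_r$ all vanish where $\cos h\theta=0$.

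The vector $b$ is orthogonal to the eigenvector obtained by changing its signs on $J_-$, so $|\beta_+|=|\beta_-|$. Hence $\beta_++\beta_-$ lies midway between two adjacent mirrors, where $\cos h\theta=0$. This proves (2.1).

An invariant of degree less than $2h$ is at most linear in $t_r$. Its value at $\phi_0$ is therefore its average over the circle through $\phi_0$. For $i\in J_\pm$ we have $|\bar\alpha_i|=2b_i/|\beta_\pm|$. Averaging $\sum_\alpha\alpha(\phi)^{2n}$ orbit by orbit gives (2.2), with the normalisation fixed by $n=1$.

## B.2 The Groups $G_2$ and $F_4$

Let $\Pi$ be $\mathfrak h$ itself for $G_2$, and an intersection of root hyperplanes for $F_4$. Then $\nabla t$ is tangent to $\Pi$, and the roots with $\bar\alpha=0$ drop out of (B.1).

In the cases below, the non-zero $\bar\alpha$ are normal to the lines $\sin2\nu\theta=0$, with $\nu=2$ or $3$. The sum of $(\bar\alpha,\bar\alpha)$ over the positive roots belonging to a line has one value $\kappa$ on the lines $\sin\nu\theta=0$, and one common value on the other lines.

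Put $u=\rho^2$ and $s=\rho^{2\nu}\sin^2(\nu\theta)/\nu^2$. On a monomial, the Laplacian gives
$$\Delta(u^ls^k)=4l(l+2\nu k)\,u^{l-1}s^k+k(4k-2)\,u^{l+\nu-1}s^{k-1}.$$
The sum in (B.1) is a derivation, which sends $u$ to $4h$ and $s$ to $2\kappa u^{\nu-1}$. Writing $t|_\Pi=\sum_ka_ku^{d/2-\nu k}s^k$, we obtain
$$(k+1)\Big(4k+2-\frac{2\kappa e}h\Big)a_{k+1}=4l(l-1)\,a_k,\qquad l=\tfrac d2-\nu k.\tag{B.2}$$

**The group $G_2$.** Let the short roots belong to the lines $\sin3\theta=0$. Then $\nu=3$, $\kappa=2/3$ and $e=5$, so $t_2\propto u^3+72s$. This vanishes where $\cos6\theta=5/4$. Since
$$\mathrm{Tr}_{\mathbf7}\,\phi^6=2\big(\tfrac23\big)^3\rho^6\;\frac{30-3\cos6\theta}{32},$$
setting $\rho^2=8$ gives (2.3).

**The group $F_4$.** We first check that the $I_n$ are invariant. The sum of $\alpha(\phi)^6$ over the positive long roots is $6I_2^3+12I_6$. Further, $I_8$ and $I_{12}$ are the classical invariants of the quartic with roots $x_i^2$. They are thus polynomials in the products $(x_i^2-x_j^2)(x_k^2-x_l^2)$ with distinct indices, and the reflection in $\frac12(1,1,1,1)$ preserves these products.

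We use two planes.

- On $x_3=x_4=0$ we have $\nu=2$ and $s=x_1^2x_2^2$, and $(I_2,I_6,I_8,I_{12})=(u,us,s^2,s^3)$. This also shows that the $I_n$ are basic invariants.
- On $x_1=x_2=x_3$ we have $\nu=3$ and $s=3x_1^2(x_1^2-x_4^2)^2$, and $(I_2,I_6,I_8,I_{12})=(u,s,0,0)$.

On both planes the long roots contribute $4$ to $\kappa$ and the short roots contribute $1$, so $\kappa=5$. The first plane determines the flat invariants up to normalisation, except for a multiple of $I_6^2-I_2^2I_8$ in degree $12$. The second plane fixes that multiple. From (B.2) we get
$$t_2\propto4I_2^3-27I_6,\qquad t_3\propto13I_2^4-108I_2I_6+243I_8,$$
$$t_4\propto161I_2^6-1890I_2^3I_6+3645\,(I_2^2I_8+I_6^2)-8748I_{12}.$$
Setting these to zero in turn gives (2.4).
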